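\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,bbm,enumerate}
\usepackage{hyperref}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{\,\textup{d}}

\begin{document}

\title[Hanner's inequality for hypergraph norms]{Hanner's inequality for hypergraph norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 26D15, 46B42, 05C65, 11B30}

\keywords{Hanner's inequality, hypergraph norm, Gowers norm, modulus of convexity, modulus of smoothness}

\begin{abstract}
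Hatami introduced a class of norms that contains the $\textup{L}^p$ norms, the even Schatten norms and the Gowers box norms. He proved Hanner's inequality for those whose defining integral is a polynomial in $f$ and $\overline{f}$, and conjectured it for those built from $|f|^s$ with any real $s\geq2$. We prove this conjecture and characterise the cases of equality, both for hypergraphs and for Gowers-type norms on locally compact abelian groups. We also compute the modulus of convexity of the hypergraph norms for every $s\geq1$. Finally, we compute their modulus of smoothness outside one range of parameters, in which we find its leading term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Hanner's inequality and hypergraph norms}

A normed space is said to satisfy \emph{Hanner's inequality} with exponent $r\geq2$ if
\begin{equation}\label{eq:Hanner}
\|f+g\|^r+\|f-g\|^r \leq \bigl(\|f\|+\|g\|\bigr)^r+\bigl|\|f\|-\|g\|\bigr|^r
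\end{equation}
for all of its elements $f$ and $g$. Hanner \cite{Hanner} showed that $\textup{L}^r$ has this property. It is a refinement of Clarkson's inequalities \cite{Clarkson}, and it determines both the modulus of convexity and the modulus of smoothness of the space. Ball, Carlen and Lieb \cite{BCL} extended \eqref{eq:Hanner} to the Schatten classes with $r\geq4$, and the remaining exponents were settled by Hein\"{a}vaara \cite{Heinavaara}.

A different generalisation of the Lebesgue norms comes from combinatorics. Let $V$ be the disjoint union of finite sets $V_1,\ldots,V_k$ and let $H\subseteq V_1\times\cdots\times V_k$ be a $k$-partite hypergraph with $m\geq1$ edges. We always assume that each vertex lies in an edge. For a $\sigma$-finite measure space $(\Omega,\mu)$ and a measurable function $F\colon\Omega^k\to[0,\infty)$, put
\[ \Lambda_H(F):=\int_{\Omega^V}\prod_{\omega\in H}F(y_{\omega_1},\ldots,y_{\omega_k})\dd\mu^V(y). \]
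Given a real parameter $s\geq1$, we write
\begin{equation}\label{eq:defnorm}
q:=sm \quad\text{and}\quad \|f\|_{H,s}:=\Lambda_H\bigl(|f|^s\bigr)^{1/q}
\end{equation}
for measurable $f\colon\Omega^k\to\C$. The hypergraph $H$ is called \emph{weakly norming} if $\|\cdot\|_{H,s}$ satisfies the triangle inequality for every $\Omega$. This property does not depend on $s$; see Section~\ref{sec:basic}. When it holds, the functions with $\|f\|_{H,s}<\infty$, taken modulo null sets, form a normed space $\textup{L}_{H,s}(\Omega)$.

A single edge gives the space $\textup{L}^s$ and a star with $m$ edges gives the mixed-norm space $\textup{L}^q(\textup{L}^s)$. An even cycle gives a power of a Schatten norm of the kernel $|f|^s$, and $H=\{0,1\}^k$ gives a power of its Gowers box norm. Hatami \cite{HatamiGraph} showed that hypercube graphs are weakly norming, and Conlon and Lee \cite{ConlonLee} constructed many further examples from finite reflection groups.

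In \cite{Hatami}, Hatami studied all functionals obtained by placing a product of real powers of $f$ and $\overline{f}$ on each edge. He showed that the non-factorisable ones that are seminorms fall into two classes. Those of \emph{Type~I} are the functionals \eqref{eq:defnorm}; he calls $s$ their parameter and writes $|H|$ for our $q$. In those of \emph{Type~II}, each edge carries either $f$ or $\overline{f}$. He proved \eqref{eq:Hanner} with $r=|H|$ for Type~II, and for Type~I when $s$ is an even integer. In both cases the left-hand side of \eqref{eq:Hanner} can be multiplied out and estimated term by term. No such expansion in $f$ and $g$ is available for other values of $s$, and he conjectured that the inequality nevertheless holds for every real $s\geq2$.

Our first theorem confirms this conjecture.

\begin{theorem}\label{thm:main}
Let $H$ be a weakly norming hypergraph with $m$ edges, let $s\geq1$ and $q=sm$.
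\begin{enumerate}[(a)]
\item If $s\geq2$, then, for every $\sigma$-finite measure space $\Omega$ and all $f,g\in\textup{L}_{H,s}(\Omega)$,
\[ \|f+g\|_{H,s}^q+\|f-g\|_{H,s}^q \leq \bigl(\|f\|_{H,s}+\|g\|_{H,s}\bigr)^q+\bigl|\|f\|_{H,s}-\|g\|_{H,s}\bigr|^q. \]
The same is true with any $r\geq q$ in place of the exponent $q$.
\item Conversely, if $H$ is connected and $\textup{L}_{H,s}(\R)$ satisfies Hanner's inequality with an exponent $r\geq2$, then $s\geq2$ and $r\geq q$.
\end{enumerate}
\end{theorem}

The content of the theorem is in part (a). The examples behind part (b) are essentially those of \cite{Hatami}, and we include them because they are needed again later. The cases of equality are described in Proposition~\ref{prop:general}.

The proof is short and elementary. The classical argument for $\textup{L}^r$ bounds $|z+w|^r+|z-w|^r$ by a linear combination of $|z|^r$ and $|w|^r$, and then integrates. This cannot be repeated here, since $\Lambda_H$ is not additive. We show that the $(2/r)$th power of the same expression is bounded by a linear combination of $|z|^2$ and $|w|^2$, with equality at any prescribed ratio $|w|/|z|$. This stronger pointwise estimate can be combined with the convexity and concavity that $\textup{L}_{H,s}$ has as a lattice.

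\subsection{Moduli of convexity and smoothness}

For $0<\varepsilon<2$ and $\tau>0$, the two moduli of the space $\textup{L}_{H,s}(\R)$ are
\begin{align*}
\delta_{H,s}(\varepsilon) & :=\inf\Bigl\{1-\Bigl\|\frac{u+v}{2}\Bigr\|_{H,s} : \|u\|_{H,s},\|v\|_{H,s}\leq1,\ \|u-v\|_{H,s}\geq\varepsilon\Bigr\}, \\
\rho_{H,s}(\tau) & :=\sup\Bigl\{\frac{\|f+g\|_{H,s}+\|f-g\|_{H,s}}{2}-1 : \|f\|_{H,s}=1,\ \|g\|_{H,s}=\tau\Bigr\}.
\end{align*}
For Lebesgue spaces they were computed by Clarkson \cite{Clarkson}, Hanner \cite{Hanner} and Lindenstrauss \cite{Lindenstrauss}. For $s\geq2$, Hatami \cite{Hatami} proved Clarkson's inequalities and found the sharp constant of $2$-uniform smoothness, which gives $\delta_{H,s}$ exactly and $\rho_{H,s}$ to leading order. For $1<s<2$, the power types of the moduli follow from the theory of Banach lattices; see \cite{Figiel} and \cite[Sec.\,1.f]{LT}. Garbe, Hladk\'{y} and Lee \cite{GHL} showed that weakly norming graphs do not give uniformly convex spaces when $s=1$.

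To state the exact values, let $\mathcal{K}_{s,q}\subseteq[0,1]^2$ be the convex hull of the compact set
\[ \bigl\{(x^q,y^q) : x,y\geq0,\ (x+y)^s+|x-y|^s\leq2\bigr\} \]
and put
\[ \Gamma_{s,q}(Y):=\max\{X : (X,Y)\in\mathcal{K}_{s,q}\} \quad\text{for } 0\leq Y\leq1. \]
The exponent conjugate to $s$ is denoted by $s'$.

\begin{theorem}\label{thm:moduli}
Let $H$ be a connected weakly norming hypergraph with $m$ edges, let $s\geq1$ and $q=sm$.
\begin{enumerate}[(a)]
\item For every $0<\varepsilon<2$,
\[ \delta_{H,s}(\varepsilon)=1-\Gamma_{s,q}\bigl((\varepsilon/2)^q\bigr)^{1/q}. \]
This equals $1-(1-(\varepsilon/2)^q)^{1/q}$ for all $\varepsilon$ if and only if $q\geq s'$.
\item For every $\tau>0$,
\[ \rho_{H,s}(\tau)=\begin{cases}
\displaystyle\Bigl(\frac{(1+\tau)^q+|1-\tau|^q}{2}\Bigr)^{1/q}-1 & \text{if } s\geq2, \\[3mm]
(1+\tau^s)^{1/s}-1 & \text{if } s<2 \text{ and } q\leq s'.
\end{cases} \]
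\item If $1<s<2$ and $q>s'$, then
\[ \rho_{H,s}(\tau)=(1+\tau^s)^{1/s}-1+O_{s,m}(\tau^2) \quad\text{as } \tau\to0. \]
\end{enumerate}
\end{theorem}

Thus the modulus of convexity sees the hypergraph only through its number of edges. We do not know the exact modulus of smoothness in the range of part (c), nor whether it depends on finer properties of $H$.

\subsection{Gowers-type norms on groups}

Let $G$ be a second-countable locally compact abelian group with a Haar measure $\mu$, and let $d,p\geq1$ be integers. Following the notation of Kova\v{c} and Rogers \cite{KR}, for measurable $F\colon G\to[0,\infty)$ we write
\[ R_dF(h):=\int_G\prod_{\omega\in\{0,1\}^d}F(x+\omega\cdot h)\dd\mu(x), \qquad [F]_{\textup{U}^{d,p}(G)}:=\|R_dF\|_{\textup{L}^p(G^d)}^{1/2^d}, \]
where $h\in G^d$ and $\omega\cdot h=\omega_1h_1+\cdots+\omega_dh_d$. For $p=1$ this is the uniformity norm of Gowers \cite{Gowers}, while larger values of $p$ give the higher energy norms of Shkredov \cite{Shkredov}. Our argument applies to these functionals too, and here the only extremisers are the trivial ones.

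\begin{theorem}\label{thm:groups}
Let $s\geq2$ and $q=2^dps$. The norm
\[ \|f\|:=\bigl[\,|f|^s\bigr]_{\textup{U}^{d,p}(G)}^{1/s} \]
satisfies Hanner's inequality with exponent $q$. Equality holds if and only if $f$ and $g$ are linearly dependent over $\R$, modulo null sets.
\end{theorem}

In $\textup{L}^q$, by contrast, equality holds whenever $g/f$ is a constant multiple of an arbitrary pattern of signs.

\subsection{Outline of the article}

Section~\ref{sec:basic} puts both families of norms in a common framework and records their lattice properties. The pointwise estimate is proved in Section~\ref{sec:twopoint}. Section~\ref{sec:Hanner} deduces Hanner's inequality together with its cases of equality, which gives Theorems~\ref{thm:main}(a) and~\ref{thm:groups}. Section~\ref{sec:test} constructs the test functions and proves Theorem~\ref{thm:main}(b), while Section~\ref{sec:moduli} proves Theorem~\ref{thm:moduli}.

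\subsection{Notation}

All functions are measurable, and $\R$ carries the Lebesgue measure. For $z,w\in\C$ and $1\leq r<\infty$, we abbreviate
\[ M_r(z,w):=\Bigl(\frac{|z+w|^r+|z-w|^r}{2}\Bigr)^{1/r}, \]
and $M_\infty(z,w)$ is the larger of $|z+w|$ and $|z-w|$. This quantity is nondecreasing in $r$, and $M_2(z,w)^2=|z|^2+|w|^2$. Clarkson's scalar inequality \cite{Clarkson} states that
\begin{equation}\label{eq:Clarkson}
M_{s'}(z,w)\leq\bigl(|z|^s+|w|^s\bigr)^{1/s} \quad\text{for } 1\leq s\leq2.
\end{equation}
Subscripts in $O(\cdot)$ list the parameters on which the implied constant may depend.

\section{Basic properties}\label{sec:basic}

Let $(X,\mu_X)$ and $(Z,\nu)$ be $\sigma$-finite measure spaces, and let $\pi_1,\ldots,\pi_m\colon Z\to X$ be measurable maps under which null sets have null preimages. For nonnegative functions on $X$, define
\[ \Lambda(F_1,\ldots,F_m):=\int_Z\prod_{i=1}^mF_i\circ\pi_i\dd\nu, \qquad \Lambda(F):=\Lambda(F,\ldots,F). \]
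We call $\Lambda$ a \emph{H\"{o}lder form} of degree $m$ if $\Lambda(F)=0$ only when $F=0$ almost everywhere, and
\begin{equation}\label{eq:Holder}
\Lambda(F_1,\ldots,F_m)\leq\prod_{i=1}^m\Lambda(F_i)^{1/m}
\end{equation}
whenever all the $\Lambda(F_i)$ are finite. The functional $\Lambda_H$ is of the above shape, with $X=\Omega^k$, $Z=\Omega^V$ and one coordinate projection for each edge. The following lemma is due to Hatami \cite{Hatami,HatamiGraph}; we recall his tensor power argument.

\begin{lemma}[from {\cite{Hatami}}]\label{lem:hyper}
Suppose that, for some $s\geq1$, the functional $\|\cdot\|_{H,s}$ satisfies the triangle inequality for every $\Omega$. Then $\Lambda_H$ is a H\"{o}lder form for every $\Omega$.
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to prove \eqref{eq:Holder} for bounded functions supported in a set $B=\Omega_0^k$ with $0<\mu(\Omega_0)<\infty$. After adding a small multiple of $\1_B$, which is then sent to zero, we may assume that every $\Lambda_H(F_i)$ is positive. We normalise these numbers to be $1$.

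Let $F_i^{\otimes n}$ be the $n$th tensor power of $F_i$, viewed as a function on $(\Omega^n)^k$, and put $f:=\sum_{i=1}^m(F_i^{\otimes n})^{1/s}$. Each summand has norm $1$, so $\|f\|_{H,s}\leq m$. Since $F_i^{\otimes n}\leq f^s$, we have
\[ \Lambda_H(F_1,\ldots,F_m)^n=\Lambda_H\bigl(F_1^{\otimes n},\ldots,F_m^{\otimes n}\bigr)\leq\Lambda_H(f^s)\leq m^q. \]
Taking $n$th roots and letting $n\to\infty$ proves \eqref{eq:Holder}.

If $F$ is not zero almost everywhere, then $F\geq c\1_S$ for some $c>0$ and some set $S$ of positive measure contained in a set $B$ as above. Now
\[ \Lambda_H(\1_S,\1_B,\ldots,\1_B)=\mu^k(S)\,\mu(\Omega_0)^{|V|-k}>0, \]
so $\Lambda_H(\1_S)>0$ by \eqref{eq:Holder}, and hence $\Lambda_H(F)>0$.
\end{proof}

On a group, take $X=G$, $Z=G^p\times G^d$ and the $m=2^dp$ maps
\[ \pi_{j,\omega}(x_1,\ldots,x_p,h):=x_j+\omega\cdot h \quad\text{for } 1\leq j\leq p,\ \omega\in\{0,1\}^d. \]
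Then $\Lambda(F)=[F]_{\textup{U}^{d,p}(G)}^m$. In this case \eqref{eq:Holder} is the generalised Gowers--Cauchy--Schwarz inequality \cite[Lem.\,A.1]{KR}, which adapts an argument of Shkredov \cite{Shkredov}. If $A\subseteq G$ has finite positive measure, then continuity of translation in $\textup{L}^1(G)$ shows that
\begin{equation}\label{eq:nearzero}
R_d\1_A>0 \quad\text{on a neighbourhood of } 0\in G^d.
\end{equation}
Therefore $\Lambda(\1_A)>0$, and $\Lambda$ is again a H\"{o}lder form.

In the rest of this section and in Section~\ref{sec:Hanner}, $\Lambda$ is any H\"{o}lder form of degree $m$ and
\[ \|f\|:=\Lambda\bigl(|f|^s\bigr)^{1/q}, \qquad q=sm. \]
Expanding $\Lambda(F_1+F_2)$ and applying \eqref{eq:Holder} to each term gives
\begin{equation}\label{eq:subadd}
\Lambda(F_1+F_2)^{1/m}\leq\Lambda(F_1)^{1/m}+\Lambda(F_2)^{1/m}.
\end{equation}
In the terminology of \cite[Sec.\,1.d]{LT}, the next lemma expresses the $s$-convexity and the $q$-concavity of $\|\cdot\|$, with constants $1$. It is also essentially contained in \cite{Hatami}.

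\begin{lemma}\label{lem:lattice}
Let $f$ and $g$ be functions for which $\|f\|$ and $\|g\|$ are finite.
\begin{enumerate}[(a)]
\item If $1\leq t\leq s$, then $\bigl\|(|f|^t+|g|^t)^{1/t}\bigr\|\leq\bigl(\|f\|^t+\|g\|^t\bigr)^{1/t}$.
\item If $q\leq r<\infty$, then $\bigl(\|f\|^r+\|g\|^r\bigr)^{1/r}\leq\bigl\|(|f|^r+|g|^r)^{1/r}\bigr\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $a:=\|f\|$ and $b:=\|g\|$ are positive.

(a) Normalise so that $a^t+b^t=1$. By convexity of $x\mapsto x^{s/t}$,
\[ \bigl(|f|^t+|g|^t\bigr)^{s/t}\leq a^t\,|f/a|^s+b^t\,|g/b|^s. \]
By \eqref{eq:subadd}, the value of $\Lambda^{1/m}$ at the right-hand side is at most $a^t+b^t=1$.

(b) H\"{o}lder's inequality for a sum of two terms gives, at each point of $Z$,
\begin{equation}\label{eq:ptHolder}
\prod_{i=1}^m|f\circ\pi_i|^s+\prod_{i=1}^m|g\circ\pi_i|^s\leq\prod_{i=1}^m\bigl(|f\circ\pi_i|^q+|g\circ\pi_i|^q\bigr)^{1/m}.
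\end{equation}
Integrating this proves the case $r=q$. For $r>q$, normalise so that $a^r+b^r=1$. The case just proved, followed by H\"{o}lder's inequality, yields
\[ 1=a^{r-q}\|f\|^q+b^{r-q}\|g\|^q\leq\bigl\|(a^{r-q}|f|^q+b^{r-q}|g|^q)^{1/q}\bigr\|^q\leq\bigl\|(|f|^r+|g|^r)^{1/r}\bigr\|^q. \qedhere \]
\end{proof}

The case $t=1$ of part (a) gives the triangle inequality. Together with Lemma~\ref{lem:hyper}, it shows that being weakly norming is independent of $s$.

\section{A two-point inequality}\label{sec:twopoint}

The following lemma is the main step of the proof.

\begin{lemma}\label{lem:twopoint}
Let $2\leq r<\infty$ and $a,b>0$. There exist $\alpha,\beta>0$ such that
\begin{equation}\label{eq:twopoint}
\bigl(|z+w|^r+|z-w|^r\bigr)^{2/r}\leq\alpha|z|^2+\beta|w|^2
\end{equation}
for all $z,w\in\C$, with equality for $(z,w)=(a,b)$. If $r>2$, then equality holds precisely when $w=\pm(b/a)z$.
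\end{lemma}

\begin{proof}
For $r=2$ take $\alpha=\beta=2$. Now let $\kappa:=r/2>1$ and define the even function
\[ \varphi(c):=\bigl((1+c)^\kappa+(1-c)^\kappa\bigr)^{1/\kappa} \quad\text{for } -1\leq c\leq1. \]
For $0<c<1$, write $c=\tanh\theta$ with $\theta>0$, so that
\[ \frac{(1+c)^\kappa-(1-c)^\kappa}{(1+c)^\kappa+(1-c)^\kappa}=\tanh\kappa\theta. \]
Differentiation gives
\begin{equation}\label{eq:derivs}
\frac{\varphi'(c)}{\varphi(c)}=\frac{\tanh\kappa\theta-\tanh\theta}{1-c^2}, \qquad \frac{\varphi''(c)}{\varphi(c)}=\frac{\kappa-1}{(1-c^2)^2\cosh^2\kappa\theta}.
\end{equation}
In particular, $\varphi$ is strictly increasing on $[0,1]$.

We claim that
\[ \psi(\zeta):=\varphi\bigl(\sqrt{1-\zeta^2}\,\bigr) \]
is strictly concave on $[-1,1]$. It is continuous there, and continuously differentiable on $(-1,1)$ because $\kappa>1$. It therefore suffices to check that $\psi''(\zeta)<0$ for $0<|\zeta|<1$. With $c=\sqrt{1-\zeta^2}$ we have
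\[ c^3\psi''(\zeta)=c(1-c^2)\varphi''(c)-\varphi'(c). \]
By \eqref{eq:derivs}, this is negative if and only if
\[ \frac{(\kappa-1)\tanh\theta}{\cosh^2\kappa\theta}<\tanh\kappa\theta-\tanh\theta=\frac{\sinh(\kappa-1)\theta}{\cosh\kappa\theta\,\cosh\theta}, \]
that is, if and only if
\[ (\kappa-1)\sinh\theta<\sinh\bigl((\kappa-1)\theta\bigr)\cosh\kappa\theta. \]
The last inequality holds because $\sinh((\kappa-1)\theta)\geq(\kappa-1)\theta$ and $\theta\cosh\kappa\theta\geq\theta\cosh\theta>\sinh\theta$. This proves the claim.

Let $\ell$ be the tangent line to $\psi$ at $\zeta_0:=(a^2-b^2)/(a^2+b^2)\in(-1,1)$, and put $\alpha:=\ell(1)$ and $\beta:=\ell(-1)$. These numbers are positive since $\ell\geq\psi>0$. By homogeneity, it is enough to prove \eqref{eq:twopoint} when $|z|^2+|w|^2=1$. Setting $\zeta:=|z|^2-|w|^2$, we have $2|z||w|=\sqrt{1-\zeta^2}$, and so
\[ \bigl(|z+w|^r+|z-w|^r\bigr)^{2/r}=\varphi\bigl(2\operatorname{Re}z\overline{w}\bigr)\leq\psi(\zeta)\leq\ell(\zeta)=\alpha|z|^2+\beta|w|^2. \]
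The first inequality is an equality exactly when $z\overline{w}$ is real, and the second exactly when $\zeta=\zeta_0$. Together these two conditions say that $w=\pm(b/a)z$.
\end{proof}

\section{Hanner's inequality and its extremisers}\label{sec:Hanner}

\begin{proposition}\label{prop:general}
Let $\Lambda$ be a H\"{o}lder form of degree $m$, let $s\geq2$ and $q=sm$.
\begin{enumerate}[(a)]
\item The norm $\|f\|=\Lambda(|f|^s)^{1/q}$ satisfies \eqref{eq:Hanner} for every $r\geq q$.
\item Suppose that $r=q>2$ and that $\|f\|,\|g\|\in(0,\infty)$. Then equality holds in \eqref{eq:Hanner} if and only if $g=\lambda\sigma f$ almost everywhere, where $\lambda>0$ is a constant and $\sigma\colon X\to\{-1,1\}$ satisfies
\begin{equation}\label{eq:signs}
\sigma\circ\pi_1=\cdots=\sigma\circ\pi_m \quad\text{$\nu$-a.e.\ on } \Bigl\{\prod_{i=1}^mf\circ\pi_i\neq0\Bigr\}.
\end{equation}
\end{enumerate}
\end{proposition}

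\begin{proof}
(a) We may assume that $a:=\|f\|$ and $b:=\|g\|$ are positive. Take $\alpha$ and $\beta$ from Lemma~\ref{lem:twopoint} and define
\[ W:=\bigl(|f+g|^r+|f-g|^r\bigr)^{1/r}, \qquad L:=\bigl(\alpha|f|^2+\beta|g|^2\bigr)^{1/2}, \]
so that $W\leq L$ pointwise. Lemma~\ref{lem:lattice}(b), and then Lemma~\ref{lem:lattice}(a) with $t=2$, give
\begin{equation}\label{eq:chain}
\|f+g\|^r+\|f-g\|^r\leq\|W\|^r\leq\|L\|^r\leq\bigl(\alpha a^2+\beta b^2\bigr)^{r/2}.
\end{equation}
The last expression equals $(a+b)^r+|a-b|^r$, since \eqref{eq:twopoint} is an equality at $(a,b)$.

(b) Suppose that equality holds in \eqref{eq:Hanner}, and hence throughout \eqref{eq:chain}. Expanding $\Lambda(L^s)$ and discarding the mixed terms, we find that
\[ \Lambda(W^s)+\Lambda(L^s-W^s)\leq\Lambda(L^s)=\Lambda(W^s)<\infty. \]
Thus $\Lambda(L^s-W^s)=0$, so $W=L$ almost everywhere. Lemma~\ref{lem:twopoint} now gives $g=\lambda\sigma f$ almost everywhere, with $\lambda=b/a$ and a measurable $\sigma\colon X\to\{-1,1\}$.

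Consider any pair of this form. Put $\sigma_i:=\sigma\circ\pi_i$ and
\[ D:=(1+\lambda)^q+|1-\lambda|^q, \qquad \gamma_i:=\frac{|1+\lambda\sigma_i|^q}{D}. \]
Then $|1-\lambda\sigma_i|^q=D(1-\gamma_i)$, so the left-hand side of \eqref{eq:Hanner} equals
\[ D\int_Z\Bigl(\prod_{i=1}^m\gamma_i^{1/m}+\prod_{i=1}^m(1-\gamma_i)^{1/m}\Bigr)\prod_{i=1}^m|f\circ\pi_i|^s\dd\nu, \]
while its right-hand side equals $D\Lambda(|f|^s)$. By the arithmetic--geometric mean inequality, the expression in parentheses is at most $1$, with equality exactly when all the $\gamma_i$ coincide. Since $1+\lambda\neq|1-\lambda|$, this happens exactly when all the $\sigma_i$ coincide. Hence equality in \eqref{eq:Hanner} is equivalent to \eqref{eq:signs}, which proves both implications.
\end{proof}

Part (a) used nothing about the norm beyond its monotonicity and Lemma~\ref{lem:lattice}. The same proof therefore gives \eqref{eq:Hanner} in any Banach function lattice that is $2$-convex and $r$-concave with constants $1$.

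\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Combine Lemma~\ref{lem:hyper} with Proposition~\ref{prop:general}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The inequality is Proposition~\ref{prop:general}(a) for the H\"{o}lder form on $G$ from Section~\ref{sec:basic}. It is clearly an equality for linearly dependent functions. Conversely, suppose that equality holds for nonzero $f$ and $g$. Since $q\geq4$, we have $g=\lambda\sigma f$ as in Proposition~\ref{prop:general}(b), and it remains to show that $\sigma$ is almost everywhere constant on $\{f\neq0\}$.

If it is not, then there are sets $A,B\subseteq\{f\neq0\}$ of finite positive measure with $\sigma=1$ on $A$ and $\sigma=-1$ on $B$. Let $E$ consist of those $(x_1,\ldots,x_p,h)\in G^p\times G^d$ for which all the points $x_j+\omega\cdot h$ with $\omega_d=0$ lie in $A$, and all those with $\omega_d=1$ lie in $B$. By \eqref{eq:signs}, $E$ is a null set. On the other hand, writing $h=(h',h_d)$, its measure is $\int_{G^d}\Phi^p\dd\mu^d$, where
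\[ \Phi(h):=\int_G\prod_{\omega'\in\{0,1\}^{d-1}}\1_A(x+\omega'\cdot h')\,\1_B(x+h_d+\omega'\cdot h')\dd\mu(x). \]
Tonelli's theorem gives
\[ \int_G\Phi(h',h_d)\dd\mu(h_d)=R_{d-1}\1_A(h')\,R_{d-1}\1_B(h'), \]
where the right-hand side means $\mu(A)\mu(B)$ if $d=1$. By \eqref{eq:nearzero} this is positive for all $h'$ near $0$. Thus $E$ has positive measure, which is a contradiction.
\end{proof}

\section{Test functions}\label{sec:test}

From now on $H$ is connected and weakly norming, $\Omega=\R$ and $\|\cdot\|=\|\cdot\|_{H,s}$. For $j\in\Z$ let $Q_j:=[j,j+1)^k$, so that $\|\1_{Q_j}\|=1$. The next lemma places $\ell^q$-sums and approximate copies of the two-dimensional space $\ell^s$ inside $\textup{L}_{H,s}(\R)$; compare \cite{Hatami,GHL}.

\begin{lemma}\label{lem:test}
\begin{enumerate}[(a)]
\item If $f_j$ is supported in $Q_j$ for $j=0,\ldots,n$, then
\[ \Bigl\|\sum_{j=0}^nf_j\Bigr\|^q=\sum_{j=0}^n\|f_j\|^q. \]
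\item There are measurable sets $S_N\subseteq Q_0$ such that, for all $a,b\in\C$,
\[ \lim_{N\to\infty}\bigl\|a\1_{S_N}+b\1_{Q_0\setminus S_N}\bigr\|=\Bigl(\frac{|a|^s+|b|^s}{2}\Bigr)^{1/s}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integrand defining $\Lambda_H$ vanishes unless, for every edge, all the variables of that edge lie in a single interval $[j,j+1)$. As $H$ is connected, this interval must be the same for all edges.

(b) Let $S_N$ be the set of $x\in Q_0$ for which the fractional part of $Nx_1\cdots x_k$ is less than $1/2$. Different edges $\omega\in H$ give different monomials $P_\omega(y):=y_{\omega_1}\cdots y_{\omega_k}$. Hence every nontrivial integer combination $P$ of them is a nonconstant polynomial. Its gradient is nonzero almost everywhere, so $P$ pushes the Lebesgue measure on $[0,1)^V$ forward to an absolutely continuous measure. By the Riemann--Lebesgue lemma,
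\[ \lim_{N\to\infty}\int_{[0,1)^V}e^{2\pi iNP(y)}\dd y=0. \]
Consequently, the distribution of $(NP_\omega(y)\bmod1)_{\omega\in H}$ converges weakly to the Haar measure on $(\R/\Z)^m$. The integrand of
\[ \Lambda_H\bigl(|a|^s\1_{S_N}+|b|^s\1_{Q_0\setminus S_N}\bigr) \]
is a fixed bounded function of this vector, and it is continuous almost everywhere. The integral therefore tends to $((|a|^s+|b|^s)/2)^m$.
\end{proof}

For $\tau>0$, let $f_N$ and $g_N$ be the positive multiples of $\1_{S_N}$ and $\1_{Q_0\setminus S_N}$ with norms $1$ and $\tau$, respectively. By Lemma~\ref{lem:test}(b), the two multipliers tend to $2^{1/s}$ and $2^{1/s}\tau$. The same lemma and the triangle inequality then show that
\begin{equation}\label{eq:disjoint}
\|f_N\|=1, \quad \|g_N\|=\tau, \quad \lim_{N\to\infty}\|f_N\pm g_N\|=(1+\tau^s)^{1/s}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $f=\1_{Q_0}+\1_{Q_1}$ and $g=\1_{Q_0}-\1_{Q_1}$. By Lemma~\ref{lem:test}(a), $\|f\|=\|g\|=2^{1/q}$ and $\|f\pm g\|=2$. Thus \eqref{eq:Hanner} reads $2^{r+1}\leq2^{r+r/q}$, so $r\geq q$. Applying \eqref{eq:Hanner} to the functions in \eqref{eq:disjoint} and letting $N\to\infty$ gives
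\[ (1+\tau^s)^{1/s}\leq M_r(1,\tau)=1+O_r(\tau^2) \quad\text{as } \tau\to0, \]
which forces $s\geq2$.
\end{proof}

\section{The two moduli}\label{sec:moduli}

We abbreviate $\mathcal{K}=\mathcal{K}_{s,q}$ and $\Gamma=\Gamma_{s,q}$. Thus $\mathcal{K}$ is the convex hull of the points $(x^q,y^q)$ with $x,y\geq0$ and $M_s(x,y)\leq1$. It is compact and contains $(1,0)$ and $(0,1)$. On $\R^2$ the function $M_s$ is convex and even in each variable, so it is nondecreasing in each variable on $[0,\infty)^2$. It follows that a point of $\mathcal{K}$ stays in $\mathcal{K}$ when either coordinate is decreased towards $0$. This has two consequences. First, $\Gamma$ is nonincreasing; being concave, it is also continuous on $(0,1)$. Second, a point of $[0,\infty)^2$ belongs to $\mathcal{K}$ as soon as it satisfies every inequality
\begin{equation}\label{eq:halfplane}
\alpha X+\beta Y\leq1 \quad\text{with } \alpha,\beta\geq0
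\end{equation}
that is valid on $\mathcal{K}$. Indeed, a linear functional that separates such a point from $\mathcal{K}$ still does so after its negative coefficients are replaced by $0$.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}(a)]
Suppose that \eqref{eq:halfplane} is valid on $\mathcal{K}$. We claim that
\begin{equation}\label{eq:minorant}
\bigl(\alpha|z|^q+\beta|w|^q\bigr)^{1/q}\leq M_s(z,w) \quad\text{for all } z,w\in\C.
\end{equation}
If $s\geq2$, then $q\geq2$ and $\alpha,\beta\leq1$, so the left-hand side is at most $M_2(z,w)\leq M_s(z,w)$. If $s<2$, then it is at most $M_s(|z|,|w|)$ by homogeneity. Moreover, $M_s(|z|,|w|)\leq M_s(z,w)$, because $|z\pm w|^2=|z|^2+|w|^2\pm2\operatorname{Re}z\overline{w}$ and $x\mapsto x^{s/2}$ is concave. This proves \eqref{eq:minorant}.

Let $\|u\|,\|v\|\leq1$ and $\|u-v\|\geq\varepsilon$, and put $f:=(u+v)/2$ and $g:=(u-v)/2$. Lemma~\ref{lem:lattice}(b) with $r=q$, then \eqref{eq:minorant}, and then Lemma~\ref{lem:lattice}(a) with $t=s$ give
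\[ \alpha\|f\|^q+\beta\|g\|^q\leq\bigl\|(\alpha|f|^q+\beta|g|^q)^{1/q}\bigr\|^q\leq\Bigl\|\Bigl(\frac{|u|^s+|v|^s}{2}\Bigr)^{1/s}\Bigr\|^q\leq1. \]
Hence $(\|f\|^q,\|g\|^q)\in\mathcal{K}$, so $\|f\|^q\leq\Gamma(\|g\|^q)\leq\Gamma((\varepsilon/2)^q)$. This is the required lower bound for $\delta_{H,s}(\varepsilon)$.

For the upper bound, take $\varepsilon<\varepsilon'<2$ and put $Y:=(\varepsilon'/2)^q$ and $X:=\Gamma(Y)$. We can write
\[ (X,Y)=\sum_{j=0}^n\theta_j\,(x_j^q,y_j^q), \]
where $\theta_j,x_j,y_j\geq0$, $\sum_j\theta_j=1$ and $M_s(x_j,y_j)\leq1$. Let $\sigma_{N,j}$ be the translate of $\1_{S_N}-\1_{Q_0\setminus S_N}$ that is supported in $Q_j$, and define
\[ f:=\sum_{j=0}^n\theta_j^{1/q}x_j\1_{Q_j}, \qquad g_N:=\sum_{j=0}^n\theta_j^{1/q}y_j\,\sigma_{N,j}. \]
By Lemma~\ref{lem:test}, $\|f\|^q=X$, $\|g_N\|^q=Y$ and
\[ \lim_{N\to\infty}\|f\pm g_N\|^q=\sum_{j=0}^n\theta_jM_s(x_j,y_j)^q\leq1. \]
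Therefore $c_N:=\max\{1,\|f+g_N\|,\|f-g_N\|\}$ tends to $1$. The functions $u=(f+g_N)/c_N$ and $v=(f-g_N)/c_N$ lie in the unit ball, and $\|u-v\|=\varepsilon'/c_N\geq\varepsilon$ for large $N$. It follows that $\delta_{H,s}(\varepsilon)\leq1-X^{1/q}$, and we finish by letting $\varepsilon'\to\varepsilon$.

It remains to decide when $\Gamma(Y)=1-Y$ for all $0<Y<1$. Suppose that $q\geq s'$. If $s\geq2$, then $(x^q+y^q)^{1/q}\leq M_2(x,y)\leq M_s(x,y)$. If $s<2$, then \eqref{eq:Clarkson} with $z=x+y$ and $w=x-y$ gives
\[ (x^q+y^q)^{1/q}\leq\bigl(x^{s'}+y^{s'}\bigr)^{1/s'}\leq M_s(x,y). \]
In both cases $\mathcal{K}$ is the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. Now suppose that $q<s'$. The point $x=y=2^{-1/s'}$ satisfies $M_s(x,y)=1$ and $x^q=y^q>1/2$, so $\Gamma(1/2)>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}(b)]
Let $\|f\|=1$ and $\|g\|=\tau$. By the power mean inequality,
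\begin{equation}\label{eq:powermean}
\frac{\|f+g\|+\|f-g\|}{2}\leq\Bigl(\frac{\|f+g\|^q+\|f-g\|^q}{2}\Bigr)^{1/q}.
\end{equation}
If $s\geq2$, then Theorem~\ref{thm:main}(a) bounds this by $M_q(1,\tau)$. By Lemma~\ref{lem:test}(a), that value is attained for
\[ f=2^{-1/q}(\1_{Q_0}+\1_{Q_1}), \qquad g=2^{-1/q}\tau\,(\1_{Q_0}-\1_{Q_1}). \]
If $s<2$ and $q\leq s'$, then Lemma~\ref{lem:lattice} and \eqref{eq:Clarkson} bound the right-hand side of \eqref{eq:powermean} by
\[ \|M_q(f,g)\|\leq\|M_{s'}(f,g)\|\leq\bigl\|(|f|^s+|g|^s)^{1/s}\bigr\|\leq(1+\tau^s)^{1/s}. \]
The matching lower bound is provided by \eqref{eq:disjoint}.
\end{proof}

In the remaining range we use the term-by-term expansion of \cite{Hatami}, applied to the even and odd parts of $|f+g|^s$ as a function of $g$.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}(c)]
The lower bound again follows from \eqref{eq:disjoint}. Let $\|f\|=1$ and $\|g\|=\tau\leq1$, and write $|f\pm g|^s=A\pm B$, where
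\[ A:=\frac{|f+g|^s+|f-g|^s}{2}, \qquad B:=\frac{|f+g|^s-|f-g|^s}{2}. \]
Since $s<2$, we have $A\leq M_2(f,g)^s\leq|f|^s+|g|^s$. The mean value theorem and the weighted arithmetic--geometric mean inequality give
\[ |B|\leq s\bigl(|f|+|g|\bigr)^{s-1}|g|\leq(s-1)\tau\bigl(|f|+|g|\bigr)^s+\tau^{1-s}|g|^s. \]
Thus, by \eqref{eq:subadd},
\[ \Lambda_H(A)^{1/m}\leq1+\tau^s, \qquad \Lambda_H(|B|)^{1/m}\leq(s-1)\tau(1+\tau)^s+\tau\leq5\tau. \]
Expand $\Lambda_H(A+B)+\Lambda_H(A-B)$ by multilinearity; all the resulting integrals converge absolutely by \eqref{eq:Holder}. The terms with an odd number of copies of $B$ cancel, and \eqref{eq:Holder} bounds the others, so that
\begin{align*}
\frac{\|f+g\|^q+\|f-g\|^q}{2} & \leq\sum_{\substack{0\leq j\leq m\\ j\text{ even}}}\binom{m}{j}(1+\tau^s)^{m-j}(5\tau)^j \\
& =(1+\tau^s)^m+O_m(\tau^2).
\end{align*}
Taking $q$th roots and using \eqref{eq:powermean} completes the proof.
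\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL}
K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{Clarkson}
J. A. Clarkson, \emph{Uniformly convex spaces}, Trans. Amer. Math. Soc. \textbf{40} (1936), 396--414.

\bibitem{ConlonLee}
D. Conlon and J. Lee, \emph{Finite reflection groups and graph norms}, Adv. Math. \textbf{315} (2017), 130--165.

\bibitem{Figiel}
T. Figiel, \emph{On the moduli of convexity and smoothness}, Studia Math. \textbf{56} (1976), 121--155.

\bibitem{GHL}
F. Garbe, J. Hladk\'{y} and J. Lee, \emph{Two remarks on graph norms}, Discrete Comput. Geom. \textbf{67} (2022), 919--929.

\bibitem{Gowers}
W. T. Gowers, \emph{A new proof of Szemer\'{e}di's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{Hanner}
O. Hanner, \emph{On the uniform convexity of $L^p$ and $l^p$}, Ark. Mat. \textbf{3} (1956), 239--244.

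\bibitem{Hatami}
H. Hatami, \emph{On generalizations of Gowers norms and their geometry}, preprint (2009), arXiv:0903.3237.

\bibitem{HatamiGraph}
H. Hatami, \emph{Graph norms and Sidorenko's conjecture}, Israel J. Math. \textbf{175} (2010), 125--150.

\bibitem{Heinavaara}
O. Hein\"{a}vaara, \emph{Tracial joint spectral measures}, Invent. Math. \textbf{239} (2025).

\bibitem{KR}
V. Kova\v{c} and K. M. Rogers, \emph{Estimates for $\textup{L}^p$ variants of Gowers norms}, preprint (2026), arXiv:2609.08916.

\bibitem{Lindenstrauss}
J. Lindenstrauss, \emph{On the modulus of smoothness and divergent series in Banach spaces}, Michigan Math. J. \textbf{10} (1963), 241--252.

\bibitem{LT}
J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II: Function spaces}, Springer, Berlin, 1979.

\bibitem{Shkredov}
I. D. Shkredov, \emph{Some new results on the higher energies}, preprint (2023).

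\end{thebibliography}

\end{document}
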